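\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[mathscr]{euscript}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PX}{\mathcal{P}(\mathcal{X})}
\newcommand{\PY}{\mathcal{P}(\mathcal{Y})}
\newcommand{\MY}{\mathcal{M}(\mathcal{Y})}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}[3]{D_{#1}(#2\,\|\,#3)}
\newcommand{\CD}[2]{D_{#1}(W\,\|\,#2\,|\,p)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathrm{d}}
\title{The Augustin Capacity and Center with Constraints\\
on Both the Input and the Output Distributions}
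\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The minimax identity for the conditional R\'enyi divergence, the existence of a
unique Augustin center, and the van Erven-Harremo\"es bound are proved for
every order in $(0,\infty]$, every transition probability, and every convex set
of input probability measures. The output distribution may be confined to any
closed set that is stable under a certain power mixture. The identity is also
proved, without compactness, when the output distribution is confined to a set
that is closed under countable mixtures. In that case it holds at all orders up
to one and at all higher orders except possibly a single critical order, where
it can fail. The functions of the order that arise as Augustin capacities are
characterized. In particular, the capacity can jump at order one while staying
bounded, which answers a question of Nakibo\u{g}lu; for cost constraints the jump
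is computed. The Augustin mean is shown to exist as a fixed point even when the
Augustin information is infinite.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}
A capacity is defined by a supremum over input distributions, but converse
arguments usually need one output distribution that serves all of them at once.
The two are connected by the identity
\begin{align}\label{eq:minimax}
\sup\nolimits_{p\in\A}\inf\nolimits_{q\in\Q}\CD{\alpha}{q}
=\inf\nolimits_{q\in\Q}\sup\nolimits_{p\in\A}\CD{\alpha}{q},
\end{align}
where $\CD{\alpha}{q}$ is the average under $p$ of the order $\alpha$ R\'enyi
divergence between $W(x)$ and $q$. When $\Q$ contains all probability measures
on the output space, the left side is the Augustin capacity of the channel $W$
for the constraint set $\A$. A minimizer on the right is then an Augustin center.

Kemperman \cite{kemperman} proved \eqref{eq:minimax} for $\alpha=1$ without
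constraints, and Augustin \cite{augustin} proved it for $\alpha\le1$ with cost
constraints. Nakibo\u{g}lu \cite[Thm.~1]{N} proved it for all $\alpha\in(0,\infty)$
and all convex sets $\A$ of finitely supported distributions, and showed that the
center exists and is unique when the capacity is finite. In each of these results
$q$ is unconstrained.

We remove three restrictions from \cite[Thm.~1]{N}. The members of $\A$ can be
arbitrary probability measures, the order can be infinite, and $q$ can be
constrained. The last change is needed, for example, when $q$ has to be a
product measure or a mixture of the members of a given model. It also separates
the orders above one from the others. For a closed convex $\Q$, the identity
\eqref{eq:minimax} always holds when $\alpha\le1$, but it can fail at one order
above one, and that order can be any member of $(1,\infty]$.

We fix the notation and the model in \S\ref{sec:notation} and \S\ref{sec:model},
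and compare our results with earlier ones in \S\ref{sec:contributions}.

\subsection{Notational Conventions}\label{sec:notation}
On a measurable space $(\mathscr{Y},\Y)$, we write $\MY$ for the finite
non-negative measures, including zero, and $\PY$ for the probability measures.
The total variation norm is $\nm{\cdot}$, and all topological statements about
measures refer to it. The symbol $\frac{\dd\mu}{\dd w}$ stands for the density of
the part of $\mu$ that is absolutely continuous in $w$, and $r\mu$ for the measure
with density $r$ with respect to $\mu$. We write $\wedge$ for the minimum, $\vee$
for the maximum, $\delta_x$ for a Dirac measure, and $\one$ for the vector of ones.
For $r\ge0$ and $\sigma\le1$, the power mean of $r$ under $w\in\PY$ is
$\langle r\rangle_{w,\sigma}\triangleq(\E_w[r^\sigma])^{1/\sigma}$. It is read as
$\exp\E_w[\ln r]$ for $\sigma=0$ and as the essential infimum for $\sigma=-\infty$.
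With every order $\alpha\in(0,\infty]$ we associate
\begin{align*}
\gamma\triangleq1\wedge\alpha,\qquad s\triangleq1-\gamma .
\end{align*}

\subsection{Channel Model}\label{sec:model}
A \emph{channel} is a transition probability $W$ from $(\mathscr{X},\X)$ to
$(\mathscr{Y},\Y)$. Nothing is assumed about either $\sigma$-algebra. An
\emph{input constraint set} is a non-empty $\A\subset\PX$, and an \emph{output
constraint set} is a non-empty $\Q\subset\PY$. If $\X$ is the power set of
$\mathscr{X}$, then every map from $\mathscr{X}$ to $\PY$ is a channel. Thus the model
of \cite[Thm.~1]{N} is included.

\subsection{Previous Work and Main Contributions}\label{sec:contributions}
\begin{enumerate}[{\bf I.}]
\item Theorem \ref{thm:center} gives \eqref{eq:minimax}, a unique center, and the
van Erven-Harremo\"es bound for all $\alpha\in(0,\infty]$, all convex $\A$, and
all closed $s$-convex $\Q$. Neither the range of orders nor the bound can be
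improved, see Examples \ref{eg:tight} and \ref{eg:zero}.

Beyond finite supports, \cite[Thms.~4, 5]{N} treat cost constraints at finite
orders under countability hypotheses on $\X$ and $\Y$. For problems without
constraints see also \cite{csiszar,haussler,EH,NR}, and for an order one problem
with a penalty see \cite{FP}. Cheng and Nakibo\u{g}lu \cite{CN} proved that a general
input distribution with finite Augustin information has a unique Augustin mean
if $\Y$ is countably generated and $\alpha<\infty$. For $\alpha=\infty$ they
proved existence. In their setting, with $\alpha<\infty$ and $\Q=\PY$, Theorem
\ref{thm:center} can also be derived by combining their result with Kemperman's
perturbation argument, which we use as well. The use of convexity in a power of
the density is due to \cite{CN} in this context. For projections of a single
measure it appears in \cite{CM,EH,KS}.

\item Theorem \ref{thm:mixture} gives \eqref{eq:minimax} whenever $\Q$ is closed
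under countable mixtures, apart from one possible exceptional order in
$(1,\infty]$. Example \ref{eg:critical} shows that the exception occurs. We know
of no earlier result of this kind without compactness, even for $\alpha=1$. The
proof passes through sub-probability measures, as does the theory of reverse
information projections \cite{li,LGH,LRR}.

\item Theorem \ref{thm:profile} determines which functions of the order are
Augustin capacities. It is asked after \cite[Lemma 23]{N} whether the capacity is
continuous from the right at order one whenever it is finite at some higher
order. The answer is no, even for a single cost constraint. Theorem
\ref{thm:jump} gives the exact right limit for cost constraints.

\item Lemma \ref{lem:infinite} removes the finite information hypothesis from the
fixed point characterization of the Augustin mean in \cite{CN}. It relies on the
num\'eraire inequality of log-optimal investment \cite{BC}, which was used to
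define reverse information projections with infinite divergence in \cite{LRR};
see also \cite{LGH}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
\subsection{The R\'enyi Divergence}
\begin{definition}
For $\alpha\in(0,\infty]$, $w\in\PY$, and $\mu\in\MY$, the \emph{order $\alpha$
R\'enyi divergence} is
$\D{\alpha}{w}{\mu}\triangleq-\ln\langle\frac{\dd\mu}{\dd w}\rangle_{w,1-\alpha}$.
For a $\sigma$-algebra $\Z\subset\Y$, the divergence between the restrictions of
$w$ and $\mu$ to $\Z$ is $D^{\Z}_\alpha(w\,\|\,\mu)$.
\end{definition}
This is the usual definition, written as a power mean. We use the following
known facts. Part (a) consists of elementary properties of power means, including
Minkowski's inequality for exponents below one. The other parts are proved in
\cite{EH} for probability measures, and they extend to $\MY$ by scaling.
\begin{lemma}\label{lem:known}
Let $\alpha\in(0,\infty]$, $w,q\in\PY$, $\mu,\mu'\in\MY$, and $c>0$.
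\begin{enumerate}[(a)]
\item $\D{\alpha}{w}{c\mu}=\D{\alpha}{w}{\mu}-\ln c$ and
$\D{\alpha}{w}{\mu}\ge-\ln\nm{\mu}$. Furthermore,
$e^{-\D{\alpha}{w}{\mu+\mu'}}\ge e^{-\D{\alpha}{w}{\mu}}+e^{-\D{\alpha}{w}{\mu'}}$.
Hence the divergence is nonincreasing and convex in $\mu$.
\item $\D{\alpha}{w}{\mu}$ is nondecreasing and left continuous in $\alpha$.
For $\alpha<1$, $\frac{1-\alpha}{\alpha}\D{\alpha}{w}{q}=\D{1-\alpha}{q}{w}$.
\item $\D{\alpha}{w}{\mu}$ is lower semicontinuous in $(w,\mu)$, and
$\D{\gamma}{w}{q}\ge\frac{\gamma}{2}\nm{w-q}^2$.
\item $D^{\Z}_\alpha(w\,\|\,\mu)$ is nondecreasing in $\Z$. If the $\Z_n$ increase
and generate $\Z$, then $D^{\Z_n}_\alpha(w\,\|\,\mu)\uparrow D^{\Z}_\alpha(w\,\|\,\mu)$.
\end{enumerate}
\end{lemma}

\subsection{The Conditional R\'enyi Divergence}
If $\Z$ is countably generated, then $D^{\Z}_\alpha(W(x)\,\|\,\mu)$ is measurable in
$x$, because it is a limit of divergences on finite partitions by Lemma
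\ref{lem:known}-(d); this is the argument of \cite[Lemma 37]{N}.
\begin{definition}
For $\alpha\in(0,\infty]$, $\mu\in\MY$, and $p\in\PX$, the \emph{conditional
R\'enyi divergence} is
\begin{align}\label{eq:conditional}
\CD{\alpha}{\mu}\triangleq\sup\nolimits_{\Z}\int D^{\Z}_\alpha(W(x)\,\|\,\mu)\,p(\dd x),
\end{align}
where $\Z$ ranges over the countably generated sub-$\sigma$-algebras of $\Y$.
\end{definition}
This equals $\int\D{\alpha}{W(x)}{\mu}\,p(\dd x)$ if $\Y$ is countably generated or
if $p$ is finitely supported. Hence it extends the definitions in \cite{N,CN}.

The $\sigma$-algebras in \eqref{eq:conditional} are directed by inclusion and the
integrals increase with $\Z$. Thus the supremum is a limit, and $\CD{\alpha}{\mu}$ is
affine in $p$. Moreover, we may restrict $\Z$ to those $\sigma$-algebras for which
finitely many given densities are measurable. Pointwise operations on these
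densities then commute with restriction to $\Z$. Consequently, each linear
inequality between divergences below needs to be proved only for a single $w$.
By Fatou's lemma and monotone convergence, $\CD{\alpha}{\mu}$ is also lower
semicontinuous in $\mu$, and nondecreasing and left continuous in $\alpha$.

\subsection{Power Mixtures}
\begin{definition}
Let $\mu_0,\mu_1\in\MY$ have densities $f_0,f_1$ with respect to $\nu$, and let
$t\in(0,1)$. Their \emph{$s$-mixture} $\mu_t$ has the density
$[(1-t)f_0^s+tf_1^s]^{1/s}$ if $s\in(0,1)$ and $f_0^{1-t}f_1^t$ if $s=0$.
A set $\Q\subset\PY$ is \emph{$s$-convex} iff $\mu_t/\nm{\mu_t}\in\Q$ for every
non-zero $s$-mixture $\mu_t$ of two of its members.
\end{definition}
The mixture does not depend on $\nu$, and $\mu_t\le(1-t)\mu_0+t\mu_1$. The
terminology follows \cite{EH}, and the $0$-convex sets are the log-convex sets of
\cite{CM}. The set $\PY$ is closed and $s$-convex for every $s$. The product
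measures on a product space form a closed $0$-convex set that is not convex in
general. So do the non-degenerate Gaussian measures on $\mathbb{R}^k$.
\begin{lemma}\label{lem:mixture}
Let $\alpha\in(0,\infty]$ and let $\mu_t$ be the $s$-mixture of $\mu_0$ and $\mu_1$.
\begin{enumerate}[(a)]
\item $\CD{\alpha}{\mu_t}\le(1-t)\CD{\alpha}{\mu_0}+t\CD{\alpha}{\mu_1}$.
\item If $\nm{\mu_0}\vee\nm{\mu_1}\le1$, then
$\nm{\mu_{1/2}}\le\frac12(\nm{\mu_0}+\nm{\mu_1})-\frac{\gamma}{16}\nm{\mu_0-\mu_1}^2$.
\item If $\mu_0\in\PY$, then
$\lim_{t\downarrow0}\frac{1-\nm{\mu_t}}{t}=\frac1s\big(1-e^{-s\D{\gamma}{\mu_0}{\mu_1}}\big)$.
For $s=0$ the right side is read as $\D{1}{\mu_0}{\mu_1}$.
\end{enumerate}
\end{lemma}
The next lemma compares different orders. Its second part is a form of the weak
triangle inequality for the R\'enyi divergence, cf.\ \cite{mironov}.
\begin{lemma}\label{lem:holder}~
\begin{enumerate}[(a)]
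\item Let $\theta_0,\theta_1>0$, $t\in(0,1)$, and $\theta=(1-t)\theta_0+t\theta_1$.
The $0$-mixture $\mu$ of $\mu_0$ and $\mu_1$ with weight $t\theta_1/\theta$ satisfies
\begin{align*}
\theta\CD{1+\theta}{\mu}\le(1-t)\theta_0\CD{1+\theta_0}{\mu_0}+t\theta_1\CD{1+\theta_1}{\mu_1}.
\end{align*}
\item Let $0<\alpha<\beta<\infty$ and $\alpha_\beta\triangleq\frac{\alpha\beta}{\beta+1-\alpha}$.
If $L\ge0$ and $\int e^{\beta L}\dd\mu\le Z$ for a $Z\in[1,\infty)$, then
\begin{align*}
\CD{\alpha}{e^{-L}\mu}\le\big(1+\tfrac1\beta\big)\CD{\alpha_\beta}{\mu}+\tfrac{\ln Z}{\beta}.
\end{align*}
\end{enumerate}
\end{lemma}
Observe that $\alpha_\beta\le\alpha$ iff $\alpha\le1$. This is the source of the
exceptional order in Theorem \ref{thm:mixture}. Both lemmas are proved in
Appendix \ref{app:prelim}.

\section{The Augustin Information}\label{sec:information}
We first treat one input distribution at a time. The proofs for this section are
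in Appendix \ref{app:information}.

\subsection{Existence of a Unique Augustin Mean}
\begin{definition}
The \emph{order $\alpha$ Augustin information relative to $\Q$} is
$I_{\alpha,\Q}(p;W)\triangleq\inf_{q\in\Q}\CD{\alpha}{q}$. Here and below, the
subscript $\Q$ is dropped when $\Q=\PY$.
\end{definition}
\begin{lemma}\label{lem:mean}
Let $\alpha\in(0,\infty]$, let $\Q$ be closed and $s$-convex, and let
$I_{\alpha,\Q}(p;W)$ be finite. Then the infimum is attained at a unique
$q_{\alpha,p,\Q}\in\Q$, called the Augustin mean, and
\begin{align}\label{eq:meanbound}
\CD{\alpha}{q}\ge I_{\alpha,\Q}(p;W)+\D{\gamma}{q_{\alpha,p,\Q}}{q}\qquad\forall q\in\Q.
\end{align}
\end{lemma}
The proofs of \eqref{eq:meanbound} in \cite{N,CN} use a fixed point property of the
mean, which is not available when $\alpha=\infty$ or $\Q\neq\PY$. We differentiate
along $s$-mixtures instead.

\subsection{Input Distributions with Infinite Augustin Information}
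In this subsection $\Y$ is countably generated, $\Q=\PY$, and
$d_\mu(x)\triangleq\D{\alpha}{W(x)}{\mu}$. We call a $q\in\PY$ \emph{admissible} iff
$d_q<\infty$ holds $p$-a.s. For finite $\alpha$ and admissible $q$, the tilted channel
and the Augustin operator are given by
\begin{align*}
\tfrac{\dd W^q_\alpha(x)}{\dd\nu}\triangleq e^{(1-\alpha)d_q(x)}
\big(\tfrac{\dd W(x)}{\dd\nu}\big)^\alpha\big(\tfrac{\dd q}{\dd\nu}\big)^{1-\alpha},
\qquad
\mathtt{T}_{\alpha,p}(q)\triangleq\int W^q_\alpha(x)\,p(\dd x),
\end{align*}
where $\nu$ dominates $W(x)$ and $q$. An admissible $q$ is \emph{non-degenerate} iff
each measure singular to $q$ is singular to $W(x)$ for $p$-almost every $x$. This
is automatic for $\alpha\ge1$.
\begin{lemma}\label{lem:infinite}
Let $\alpha\in(0,\infty]$ and suppose that an admissible probability measure exists.
\begin{enumerate}[(a)]
\item Exactly one admissible $q$ satisfies
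\begin{align}\label{eq:numeraire}
\E_p\big[e^{d_q-d_\mu}\big]\le\nm{\mu}\qquad\forall\mu\in\MY.
\end{align}
If $I_\alpha(p;W)$ is finite, then $q=q_{\alpha,p}$.
\item If $\alpha<\infty$, then this $q$ is the only non-degenerate fixed point of
$\mathtt{T}_{\alpha,p}$.
\end{enumerate}
\end{lemma}
The hypothesis says only that the domain of $\mathtt{T}_{\alpha,p}$ is non-empty. It
holds, for instance, for every input distribution on the scalar Gaussian channel
at every finite order.

\section{The Augustin Capacity}\label{sec:capacity}
We prove two minimax theorems, in \S\ref{sec:center} and \S\ref{sec:convex}, and
then study the capacity as a function of the order in \S\ref{sec:order}. The proofs
are in Appendix \ref{app:capacity}.

\subsection{Existence of a Unique Augustin Center}\label{sec:center}
\begin{definition}
The \emph{order $\alpha$ Augustin capacity} for the constraint sets $\A$ and $\Q$ is
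$C_{\alpha,W,\A,\Q}\triangleq\sup_{p\in\A}I_{\alpha,\Q}(p;W)$.
\end{definition}
\begin{theorem}\label{thm:center}
Let $\alpha\in(0,\infty]$, let $W$ be a channel, let $\A\subset\PX$ be convex, and let
$\Q\subset\PY$ be closed and $s$-convex. For every convex function $g:\A\to\mathbb{R}$,
\begin{align}\label{eq:penalized}
\sup_{p\in\A}\inf_{q\in\Q}\big[\CD{\alpha}{q}-g(p)\big]
=\inf_{q\in\Q}\sup_{p\in\A}\big[\CD{\alpha}{q}-g(p)\big].
\end{align}
If the common value $C$ is finite, then the infimum on the right is attained at a
unique $q_*\in\Q$, called the Augustin center, and
\begin{align}
\label{eq:EHB}
\sup\nolimits_{p\in\A}\big[\CD{\alpha}{q}-g(p)\big]&\ge C+\D{\gamma}{q_*}{q}&&\forall q\in\Q,\\
\label{eq:convergence}
C-\big[I_{\alpha,\Q}(p;W)-g(p)\big]&\ge\D{\gamma}{q_{\alpha,p,\Q}}{q_*}&&\forall p\in\A.
\end{align}
In particular, the Augustin means of every maximizing sequence converge to $q_*$.
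\end{theorem}
Theorem 1 of \cite{N} is the case in which $g=0$, $\Q=\PY$, $\alpha<\infty$, and the
members of $\A$ are finitely supported. Taking $g$ to be an expected cost gives the
minimax identities for the Augustin-Legendre capacity, \cite[Thms.~2, 4]{N}.

\subsection{Convex Sets of Output Distributions}\label{sec:convex}
A convex set of output distributions need not be $s$-convex, and the infimum over
it need not be attained even if the set is closed. Nevertheless the minimax
identity survives.
\begin{definition}
A set $\Q\subset\PY$ is \emph{closed under countable mixtures} iff
$\sum_jc_jq_j\in\Q$ for all sequences $q_j\in\Q$ and $c_j\ge0$ with $\sum_jc_j=1$.
For such a set,
$\overline{\Q}\triangleq\{\mu\in\MY:\inf_{q\in\Q}\nm{(\mu-q)^+}=0\}$.
\end{definition}
Every closed convex set is closed under countable mixtures. So is the set of all
mixtures $\int Q_\vartheta\,\pi(\dd\vartheta)$ of a measurable family $\{Q_\vartheta\}$.
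\begin{theorem}\label{thm:mixture}
Let $W$ be a channel, let $\A\subset\PX$ be convex, and let $\Q\subset\PY$ be closed
under countable mixtures. Let
$\chi\triangleq\sup(\{1\}\cup\{\alpha:C_{\alpha,W,\A,\Q}<\infty\})$. Then
\begin{align*}
\sup\nolimits_{p\in\A}\inf\nolimits_{q\in\Q}\CD{\alpha}{q}
=\inf\nolimits_{q\in\Q}\sup\nolimits_{p\in\A}\CD{\alpha}{q}
\end{align*}
for every $\alpha\in(0,1]$ and every $\alpha\in(1,\infty]\setminus\{\chi\}$. If the
common value is finite for such an order, then it equals
$\min_{\mu\in\overline{\Q}}\sup_{p\in\A}\CD{\alpha}{\mu}$.
\end{theorem}
Example \ref{eg:critical} shows that the identity can fail at $\alpha=\chi$, whatever
the value of $\chi\in(1,\infty]$ is, even if $\Q$ is closed. Example \ref{eg:finite}
shows that stability under finite mixtures is not enough at any order.

\subsection{Augustin Capacity as a Function of the Order}\label{sec:order}
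From now on $\Q=\PY$, except in the examples. Lemma 23 of \cite{N} lists several
properties of $C_{\alpha,W,\A}$ as a function of $\alpha$. We show that, after one
evident addition, the list is complete. Below, $C_{\alpha,W,\varrho}$ is the capacity
for the finitely supported distributions whose expected cost is at most $\varrho$.
\begin{theorem}\label{thm:profile}
A function $f:(0,\infty]\to[0,\infty]$ satisfies $f(\alpha)=C_{\alpha,W,\A}$ for all
$\alpha$, for some channel $W$ and some input constraint set $\A$, iff
\begin{enumerate}[(a)]
\item $f$ is nondecreasing and left continuous,
\item $\frac{1-\alpha}{\alpha}f(\alpha)$ is nonincreasing on $(0,1)$,
\item $(\alpha-1)f(\alpha)$ is convex on $(1,\infty)$, and
\item $f$ vanishes either everywhere or nowhere.
\end{enumerate}
Furthermore, one channel $W$ realizes all of these functions: for each positive $f$
satisfying (a)--(c) there is a cost function $\rho:\mathscr{X}\to[0,\infty)$ such that
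$C_{\alpha,W,\varrho}=\varrho f(\alpha)$ for all $\alpha\in(0,\infty]$ and $\varrho>0$.
\end{theorem}
The function that equals $1$ on $(0,1]$ and $2$ on $(1,\infty]$ satisfies (a)--(d).
Thus the capacity can be discontinuous at order one even when it is finite at
order infinity. The center can be discontinuous too, see Example \ref{eg:jump}.

\section{The Cost Constrained Problem}\label{sec:cost}
Let $\rho:\mathscr{X}\to[0,\infty)^\ell$ be measurable. Let $\mathcal{A}(\varrho)$ be the
set of all $p\in\PX$ with $\E_p[\rho]\le\varrho$, and let $\A(\varrho)$ consist of the
finite mixtures of Dirac measures in it. Put
$\Gamma_\rho\triangleq\{\varrho:\A(\varrho)\neq\emptyset\}$. The proofs for this section
are in Appendix \ref{app:cost}.

\subsection{Sufficiency of Finitely Supported Input Distributions}
\begin{lemma}\label{lem:discrete}
For every $\alpha\in(0,\infty]$ and $\varrho\in\Gamma_\rho$, the sets $\mathcal{A}(\varrho)$
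and $\A(\varrho)$ have the same Augustin capacity $C_{\alpha,W,\varrho}$. If it is finite,
then they have the same Augustin center.
\end{lemma}
In \cite[Thm.~5]{N} this is proved for finite orders and interior points of
$\Gamma_\rho$, with $\X$ countably separated and $\Y$ countably generated.

\subsection{The Right Limit at Order One}
For $\lambda\in[0,\infty)^\ell$, the Augustin-Legendre capacity $C^\lambda_{\alpha,W}$ is
the supremum of $I_\alpha(p;W)-\lambda\cdot\E_p[\rho]$ over finitely supported $p$. For
finite $\alpha$ and $\varrho$ in the interior of $\Gamma_\rho$, \cite[Thm.~2, Lemma 29-(c)]{N}
state that
\begin{align}\label{eq:duality}
C^\lambda_{\alpha,W}=\min_{q\in\PY}\sup_{x}\big[\D{\alpha}{W(x)}{q}-\lambda\cdot\rho(x)\big],
\qquad
C_{\alpha,W,\varrho}=\inf_{\lambda\ge0}\big[C^\lambda_{\alpha,W}+\lambda\cdot\varrho\big].
\end{align}
\begin{theorem}\label{thm:jump}
Let $\Lambda\triangleq\{\lambda\ge0:C^\lambda_{\phi,W}<\infty\text{ for some }\phi\in(1,\infty)\}$.
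For every $\varrho$ in the interior of $\Gamma_\rho$,
\begin{align*}
\lim\nolimits_{\alpha\downarrow1}C_{\alpha,W,\varrho}
=\inf\nolimits_{\lambda\in\Lambda}\big[C^\lambda_{1,W}+\lambda\cdot\varrho\big].
\end{align*}
\end{theorem}
Hence the capacity is continuous at order one iff restricting the multiplier to
$\Lambda$ leaves the order one infimum in \eqref{eq:duality} unchanged. For example, let
$\ell=1$ and suppose that $C_{\phi,W,\varrho}=o(\varrho)$ as $\varrho\to\infty$ for some
$\phi>1$. Then $\Lambda\supset(0,\infty)$, and there is no jump.

\section{Examples}\label{sec:examples}
\subsection{Sharpness of Theorem \ref{thm:center}}
\begin{example}[Equality in the van Erven-Harremo\"es Bound]\label{eg:tight}
Let $\Q=\PY$ and $g=0$. If $W(x)=w$ for all $x$, then $C=0$, $q_*=w$, and the left side
of \eqref{eq:EHB} is $\D{\alpha}{w}{q}$. If $W(x)=\delta_x$ on a finite set and $\A=\{w\}$,
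then $q_*=w$ and the left side is $C+\D{1}{w}{q}$. Thus \eqref{eq:EHB} is an equality for
all $q$, in the first case if $\alpha\le1$ and in the second if $\alpha\ge1$.
\end{example}
\begin{example}[Order Zero]\label{eg:zero}
Recall that $\D{0}{w}{q}=-\ln q(\{y:w(y)>0\})$ on a countable set. Let
$\mathscr{X}=\{1,2,\dots\}$ and $\mathscr{Y}=\{a,b\}\cup\mathscr{X}$. Let $W(x)$ put mass
$2^{-y-1}$ on each integer $y\ge x$, and its remaining mass on $a$ for even $x$ and on
$b$ for odd $x$. Then $C_{\infty,W,\PX}\le\ln\sum_y\sup_xW(y|x)\le\ln\frac52$.

For $q=\epsilon\delta_a+\epsilon\delta_b+(1-2\epsilon)\delta_N$ and any $p$,
$\CD{0}{q}\le-\ln(1-2\epsilon)+p(\{x>N\})\ln\frac1\epsilon$. Hence the left side of
\eqref{eq:minimax} is zero for $\alpha=0$, $\A=\PX$, and $\Q=\PY$. On the other hand,
$\sup_x\D{0}{W(x)}{q}\ge-\ln(q(a)\wedge q(b))\ge\ln2$ for every $q$. So \eqref{eq:minimax}
fails at order zero.
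\end{example}

\subsection{Sharpness of Theorem \ref{thm:mixture}}
\begin{example}[Failure at the Critical Order]\label{eg:critical}
Fix $\phi\in(1,\infty]$. Let $\mathscr{X}=\{1,2,\dots\}$, $\mathscr{Y}=\mathbb{Z}$, and
\begin{align*}
W(x)=(1-\omega_x)\delta_0+\omega_x\delta_x,\qquad\omega_x=2^{-x(1-1/\phi)}.
\end{align*}
Let $\A$ contain all finitely supported distributions. For $n\ge1$ let $q_n$ put mass
$2^{-y-2}$ on each $y\in\{0,\dots,n\}$ and its remaining mass, which exceeds $\frac12$,
on $-n$. Let $\Q$ be the set of countable mixtures $q=\sum_nc_nq_n$. It is closed,
because $\nm{q-q'}\ge\frac12\sum_n|c_n-c'_n|$.

If $n\ge x$, then $\D{\phi}{W(x)}{q_n}\le\ln4+\frac{\ln2}{\phi-1}$. Hence
$C_{\phi,W,\A,\Q}$ is finite. For any $q\in\Q$, however, the contribution of the
output $x$ alone gives
\begin{align*}
\D{\phi}{W(x)}{q}\ge\ln4-\ln\sum\nolimits_{n\ge x}c_n ,
\end{align*}
which diverges with $x$. Thus the right side of \eqref{eq:minimax} is infinite at
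order $\phi$. By Theorem \ref{thm:mixture}, $\phi=\chi$.
\end{example}
\begin{example}[Finite Mixtures Are Not Enough]\label{eg:finite}
Let $W(x)=\delta_x$ on $\{0,1,\dots\}$. Let $\Q$ be the convex set of all finitely
supported distributions, and let $\A$ consist of those with mean at most one. At
every order, the left side of \eqref{eq:minimax} is the supremum of the entropy over
$\A$, which is $\ln4$. The right side is infinite.
\end{example}

\subsection{A Discontinuous Center}
\begin{example}\label{eg:jump}
Let $f$ equal $1$ on $(0,1]$ and $2$ on $(1,\infty]$. Take the channel and the cost
function of Theorem \ref{thm:profile}; the proof shows that the center is the Lebesgue
measure $\nu$. Form the product with a noiseless binary channel whose input
$x\in\{0,1\}$ costs $x$, and let the total cost constraint be $1$. By \cite[Lemma 28]{N},
at finite orders the capacity of a product is obtained by optimizing the division of
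the cost, and an optimal division gives the center as the product of the centers.
Here we maximize $-u\ln u-(1-u)\ln(1-u)+(1-u)f(\alpha)$ over $u\in[0,\frac12]$. The center
is therefore the product of $\nu$ and the Bernoulli distribution with mean
$u=1/(1+e^{f(\alpha)})$. It jumps at order one.
\end{example}

\section{Discussion}\label{sec:discussion}
Both minimax theorems rest on one observation: the divergence is convex along
$s$-mixtures, and these mixtures lose mass. If $\Q$ is $s$-convex, the lost mass can be
recovered by normalization, which forces the center to be unique. If $\Q$ is only
convex, the same loss substitutes for compactness and yields an optimal sub-probability
measure. Returning from this measure to $\Q$ costs an arbitrarily small increase in
the order, and only for orders above one.

Theorem \ref{thm:profile} concerns constrained capacities. We do not characterize
the unconstrained ones, which satisfy further conditions, such as the continuity at
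order one in \cite[Lemma 23-(e)]{N}. Our formula for the jump is likewise limited to
cost constraints.

\appendices
\section{Proofs of Lemmas on Power Mixtures}\label{app:prelim}
\begin{proof}[Proof of Lemma \ref{lem:mixture}]
(a) Fix $w$ and put $r_t=\frac{\dd\mu_t}{\dd w}$. If $\alpha<1$, then
$\E_w[r_t^s]=(1-t)\E_w[r_0^s]+t\E_w[r_1^s]$, and the claim follows from the concavity
of the logarithm. If $\alpha\ge1$, then $r_t=r_0^{1-t}r_1^t$ and
$\langle r_t\rangle_{w,1-\alpha}\ge\langle r_0\rangle_{w,1-\alpha}^{1-t}\langle r_1\rangle_{w,1-\alpha}^{t}$.
This is H\"older's inequality for $1<\alpha<\infty$, and it is immediate for
$\alpha\in\{1,\infty\}$.

(b) Write $f_0=m(1+u)$ and $f_1=m(1-u)$ with $|u|\le1$. For $s\in(0,1)$ the binomial
coefficients $\binom{s}{k}$ are negative for even $k\ge2$. Hence
\begin{align*}
\Big[\tfrac{(1+u)^s+(1-u)^s}{2}\Big]^{1/s}\le\big[1-\tfrac{s\gamma}{2}u^2\big]^{1/s}
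\le e^{-\gamma u^2/2}\le1-\tfrac{\gamma}{4}u^2 .
\end{align*}
For $s=0$ the same bound holds for $\sqrt{1-u^2}$. Since $\int m\,\dd\nu\le1$, the
Cauchy-Schwarz inequality gives
$\int mu^2\dd\nu\ge(\int m|u|\,\dd\nu)^2=\frac14\nm{\mu_0-\mu_1}^2$.

(c) The density $f_t$ of $\mu_t$ is convex in $t\in[0,1]$ at every point. Hence
$(f_t-f_0)/t$ is at most $f_1-f_0$ and decreases as $t\downarrow0$. Its limit is
$(f_0^{\gamma}f_1^s-f_0)/s$ for $s>0$ and $f_0\ln(f_1/f_0)$ for $s=0$. The claim follows
by monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
(a) With $r_i=\frac{\dd\mu_i}{\dd w}$ we have
$(\frac{\dd\mu}{\dd w})^{-\theta}=(r_0^{-\theta_0})^{1-t}(r_1^{-\theta_1})^{t}$. Apply
H\"older's inequality under $w$.

(b) Put $r=\frac{\dd\mu}{\dd w}$, so that $\E_w[re^{\beta L}]\le Z$. We may assume that
$\D{\alpha_\beta}{w}{\mu}$ is finite. If $\alpha<1$, then
$1-\alpha_\beta=\frac{s(\beta+1)}{\beta+s}$, and H\"older's inequality gives
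\begin{align*}
\E_w\big[r^{1-\alpha_\beta}\big]
=\E_w\Big[(re^{-L})^{\frac{s\beta}{\beta+s}}(re^{\beta L})^{\frac{s}{\beta+s}}\Big]
\le\big(\E_w[(re^{-L})^s]\big)^{\frac{\beta}{\beta+s}}Z^{\frac{s}{\beta+s}} .
\end{align*}
If $\theta=\alpha-1>0$, then $r>0$ holds $w$-a.s.,
$\alpha_\beta-1=\frac{\theta(\beta+1)}{\beta-\theta}$, and H\"older's inequality gives
\begin{align*}
\E_w\big[(re^{-L})^{-\theta}\big]
=\E_w\Big[r^{-\frac{\theta(\beta+1)}{\beta}}(re^{\beta L})^{\frac{\theta}{\beta}}\Big]
\le\big(\E_w[r^{1-\alpha_\beta}]\big)^{1-\frac{\theta}{\beta}}Z^{\frac{\theta}{\beta}} .
\end{align*}
Taking logarithms proves both cases. The case $\alpha=1$ follows by letting
$\alpha\uparrow1$ and using Lemma \ref{lem:known}-(b).
\end{proof}

\section{Proofs of Lemmas on the Augustin Information}\label{app:information}
\begin{proof}[Proof of Lemma \ref{lem:mean}]
Write $F(\mu)=\CD{\alpha}{\mu}$ and $I=I_{\alpha,\Q}(p;W)$. The cone
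$\K=\{cq:c\ge0,\,q\in\Q\}$ is closed under $s$-mixtures, because rescaling the two
measures changes only the weight and the total mass of their mixture. On $\K$ we
have $F(\mu)\ge I-\ln\nm{\mu}\ge I+1-\nm{\mu}$. Thus Lemma \ref{lem:mixture}-(a) gives
\begin{align}\label{eq:massloss}
(1-t)F(\mu_0)+tF(\mu_1)-I\ge1-\nm{\mu_t}\qquad\forall\mu_0,\mu_1\in\K.
\end{align}
By \eqref{eq:massloss} for $t=\frac12$ and Lemma \ref{lem:mixture}-(b), every minimizing
sequence in $\Q$ is Cauchy. Its limit $\mu_0$ lies in $\Q$, and $F(\mu_0)=I$ by lower
semicontinuity.

Now take $\mu_1=cq$ with $q\in\Q$, $F(q)<\infty$, and $c>0$. Divide \eqref{eq:massloss} by
$t$ and let $t\downarrow0$. For $s=0$ and $c=1$, Lemma \ref{lem:mixture}-(c) gives
\eqref{eq:meanbound}. For $s>0$ it gives
\begin{align*}
F(q)-\ln c-I\ge\tfrac1s\big(1-c^se^{-s\D{\gamma}{\mu_0}{q}}\big)\qquad\forall c>0 .
\end{align*}
Letting $c\to\infty$ shows that $\D{\gamma}{\mu_0}{q}$ cannot be infinite. The choice
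$\ln c=\D{\gamma}{\mu_0}{q}$ then gives \eqref{eq:meanbound}. Uniqueness follows from
\eqref{eq:meanbound} and Lemma \ref{lem:known}-(c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:infinite}]
(a) First let $I_\alpha(p;W)$ be finite and $q=q_{\alpha,p}$. By Lemma \ref{lem:known}-(a),
$d_{q+\epsilon\mu}\le d_q-\ln(1+\epsilon e^{d_q-d_\mu})$. The optimality of $q$ then implies
$\E_p[\ln(1+\epsilon e^{d_q-d_\mu})]\le\ln(1+\epsilon\nm{\mu})$. Dividing by $\epsilon$ and
applying Fatou's lemma as $\epsilon\downarrow0$ gives \eqref{eq:numeraire}.

In general, let $\tilde q$ be admissible, $E_n=\{d_{\tilde q}\le n\}$, and
$\pi_n=p(E_n)\uparrow1$. For large $n$, the distribution $p_n=p(\cdot\,|E_n)$ has finite
Augustin information. Its mean $q_n$ satisfies
\begin{align}\label{eq:truncated}
\int_{E_n}e^{d_{q_n}-d_\mu}\,\dd p\le\pi_n\nm{\mu}\qquad\forall\mu\in\MY.
\end{align}
For $m>n$, let $\mu$ be the $s$-mixture of $q_n$ and $q_m$ with weight $\frac12$. Apply in
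turn \eqref{eq:truncated} with Lemma \ref{lem:mixture}-(a), Jensen's inequality, and
\eqref{eq:truncated} for the index $m$:
\begin{align}\label{eq:cauchy}
\nm{\mu}\ge\E_{p_n}\big[e^{(d_{q_n}-d_{q_m})/2}\big]
\ge\big(\E_{p_n}\big[e^{d_{q_m}-d_{q_n}}\big]\big)^{-1/2}\ge\sqrt{\pi_n}.
\end{align}
By Lemma \ref{lem:mixture}-(b), $q_n$ converges to some $q\in\PY$. Since
$d_q\le\liminf_nd_{q_n}$, Fatou's lemma and \eqref{eq:truncated} give
$\int_{\{d_\mu<\infty\}}e^{d_q-d_\mu}\dd p\le\nm{\mu}$. The choice $\mu=\tilde q$ shows that
$q$ is admissible, and \eqref{eq:numeraire} follows. If two admissible measures satisfy
\eqref{eq:numeraire}, then the chain \eqref{eq:cauchy} applies to them with $p$ in place of
$p_n$ and $1$ in place of $\pi_n$. They are equal by Lemma \ref{lem:mixture}-(b).

(b) Let $q$ be admissible and write $\mu=rq+\mu_\perp$ with $\mu_\perp\perp q$. For each
$x$ with $d_q(x)<\infty$ and $W(x)\perp\mu_\perp$, substitution gives
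\begin{align}\label{eq:tilt}
e^{d_q(x)-d_\mu(x)}=\langle r\rangle_{W^q_\alpha(x),1-\alpha}\le\E_{W^q_\alpha(x)}[r].
\end{align}
If $q$ is a non-degenerate fixed point, then integrating \eqref{eq:tilt} gives
\eqref{eq:numeraire}.

Conversely, assume \eqref{eq:numeraire}. Let $r$ equal $1+\epsilon$ on an event $E$ and
$1$ elsewhere, and let $\mu_\perp=0$. The power mean in \eqref{eq:tilt} is then at least
one and equals $1+\epsilon W^q_\alpha(E|x)+o(\epsilon)$. Hence
$\mathtt{T}_{\alpha,p}(q)(E)\le q(E)$ by Fatou's lemma. As both sides are probability
measures, they are equal. Finally, let $\alpha<1$, $u\perp q$, and $b=e^{s(d_q-d_u)}$. Then
$e^{d_q-d_{q+\epsilon u}}=(1+\epsilon^sb)^{1/s}\ge1+\epsilon^sb$, so
$\E_p[b]\le\epsilon^{\alpha}\nm{u}$ for all $\epsilon>0$. Thus $d_u=\infty$, i.e.\
$W(x)\perp u$, holds $p$-a.s.
\end{proof}

\section{Proofs of Theorems on the Augustin Capacity}\label{app:capacity}
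\begin{proof}[Proof of Theorem \ref{thm:center}]
Let $C$ be the left side of \eqref{eq:penalized}. It never exceeds the right side, so we
may assume that it is finite. Then each $p\in\A$ has a mean $q_p=q_{\alpha,p,\Q}$. Put
$F_p(q)=\CD{\alpha}{q}-g(p)$ and $J(p)=F_p(q_p)$. Since $F_p(q)$ is concave in $p$,
the distribution $p_t=(1-t)p_0+tp_1$ satisfies
\begin{align}\label{eq:concave}
C\ge J(p_t)\ge(1-t)F_{p_0}(q_{p_t})+tF_{p_1}(q_{p_t})\qquad\forall p_0,p_1\in\A.
\end{align}
\begin{enumerate}[(i)]
\item \emph{The means of all maximizing sequences have a common limit.} Take $t=\frac12$
in \eqref{eq:concave}. By \eqref{eq:meanbound}, Lemma \ref{lem:known}-(c), and the triangle
inequality,
\begin{align*}
\tfrac{\gamma}{4}\nm{q_{p_0}-q_{p_1}}^2\le2C-J(p_0)-J(p_1).
\end{align*}
Hence there is a $q_*\in\Q$ such that $q_{p^{(n)}}\to q_*$ whenever $J(p^{(n)})\to C$.

\item \emph{$F_p(q_*)\le C$ for all $p\in\A$.} Choose $p^{(n)}$ with
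$J(p^{(n)})\ge C-n^{-2}$ and put $\tilde p^{(n)}=(1-\frac1n)p^{(n)}+\frac1np$. By
\eqref{eq:concave},
\begin{align*}
C\ge J(\tilde p^{(n)})\ge\big(1-\tfrac1n\big)\big(C-n^{-2}\big)+\tfrac1nF_p(q_{\tilde p^{(n)}}).
\end{align*}
Since $F_p\ge-g(p)$, this shows that $J(\tilde p^{(n)})\to C$, so $q_{\tilde p^{(n)}}\to q_*$.
It also shows that $F_p(q_{\tilde p^{(n)}})\le C+\frac1n$. The claim follows by lower
semicontinuity. This proves \eqref{eq:penalized} and the optimality of $q_*$.

\item \emph{The bounds and uniqueness.} By \eqref{eq:meanbound},
$F_p(q)\ge J(p)+\D{\gamma}{q_p}{q}$ for all $p\in\A$ and $q\in\Q$. For $q=q_*$ this gives
\eqref{eq:convergence}. Along a maximizing sequence it gives \eqref{eq:EHB}, by (i) and
Lemma \ref{lem:known}-(c). Uniqueness follows from \eqref{eq:EHB}.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Write $C_\alpha=C_{\alpha,W,\A,\Q}$ and
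\begin{align*}
S_\alpha=\inf_{q\in\Q}\sup_{p\in\A}\CD{\alpha}{q},\qquad
\overline{S}_\alpha=\inf_{\mu\in\overline{\Q}}\sup_{p\in\A}\CD{\alpha}{\mu}.
\end{align*}
Clearly $C_\alpha\le S_\alpha$. The set $\overline{\Q}$ is closed and convex, its members
have mass at most one, and it contains every measure that is smaller than one of its
members. Hence it is closed under $s$-mixtures for every $s\in[0,1)$.
\begin{enumerate}[(i)]
\item \emph{If $C_\alpha<\infty$, $p_1,\dots,p_k\in\A$, and $\epsilon>0$, then some $q\in\Q$
satisfies $D_\alpha(W\,\|\,q\,|\,p_i)\le C_\alpha+\epsilon$ for all $i$.}
Write $F_i(q)=D_\alpha(W\,\|\,q\,|\,p_i)$. The average of the $p_i$ lies in $\A$, so all
$F_i$ are finite at some $\tilde q\in\Q$. Hence
\begin{align*}
\{z\in\mathbb{R}^k:\exists q\in\Q\text{ with }F_i(q)\le z_i\text{ for all }i\}
\end{align*}
is non-empty, convex, and upward closed. Suppose that it does not contain
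$(C_\alpha+\epsilon)\one$. By separation, there is a probability vector $v$ such that
$\sum_iv_iF_i(q)\ge C_\alpha+\epsilon$ for every $q\in\Q$ at which all $F_i$ are finite.
For an arbitrary $q\in\Q$, apply this to $(1-\eta)q+\eta\tilde q$, use
$F_i((1-\eta)q+\eta\tilde q)\le F_i(q)-\ln(1-\eta)$, and let $\eta\downarrow0$. We get
$I_{\alpha,\Q}(\sum_iv_ip_i;W)\ge C_\alpha+\epsilon$, a contradiction.

\item \emph{If $C_\alpha<\infty$, then some $\mu\in\overline{\Q}$ satisfies
$\sup_{p\in\A}\CD{\alpha}{\mu}\le C_\alpha$.}
For each pair $\imath=(B,\epsilon)$ of a finite set $B\subset\A$ and an $\epsilon>0$, let
\begin{align*}
\K_\imath=\{\mu\in\overline{\Q}:\CD{\alpha}{\mu}\le C_\alpha+\epsilon\ \ \forall p\in B\}.
\end{align*}
These sets are non-empty by (i), closed, and closed under $s$-mixtures. The intersection
of any two of them contains a third. Let $m_\imath$ be the infimum of the mass on
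$\K_\imath$, and let $m=\sup_\imath m_\imath\le1$. Choose
$\K_{\imath_1}\supset\K_{\imath_2}\supset\cdots$ with $m_{\imath_n}\ge m-\frac1n$. For all
$\imath$ and $n$, choose $\mu_{\imath,n}\in\K_\imath\cap\K_{\imath_n}$ with mass at most
$m+\frac1n$. If $n'\ge n$, then the $s$-mixtures of $\mu_{\imath,n}$ and $\mu_{\jmath,n'}$
lie in $\K_{\imath_n}$, so they have mass at least $m-\frac1n$. By Lemma
\ref{lem:mixture}-(b),
\begin{align*}
\tfrac{\gamma}{16}\nm{\mu_{\imath,n}-\mu_{\jmath,n'}}^2\le\tfrac2n\qquad\forall\imath,\jmath .
\end{align*}
Thus the sequences $(\mu_{\imath,n})_n$ have a common limit, and it lies in every $\K_\imath$.

\item \emph{For every $\mu\in\overline{\Q}$ and $\beta>0$, there are $q\in\Q$ and $L\ge0$ with
$q\ge e^{-L}\mu$ and $\int e^{\beta L}\dd\mu\le3$.}
Choose $\eta\in(0,1)$ with $(1-\eta)^{-2\beta}\le2$. Put $c_0=1-\eta$, $c_j=\eta2^{-j}$ for
$j\ge1$, and
\begin{align*}
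\kappa_j=2^{-j-1}[(1-\eta)c_{j+1}]^\beta\qquad\forall j\ge0 .
\end{align*}
Choose $q_j\in\Q$ with $\nm{(\mu-q_j)^+}\le\eta\kappa_j$. Then the event
$B_j=\{\frac{\dd q_j}{\dd\mu}<1-\eta\}$ satisfies $\mu(B_j)\le\kappa_j$. Hence
$N(y)=\min\{j:y\notin B_j\}$ is finite $\mu$-a.e. Let $q=\sum_jc_jq_j\in\Q$ and
$e^{-L}=(1-\eta)c_N$. Then $q\ge e^{-L}\mu$. Since $\{N=j+1\}\subset B_j$,
\begin{align*}
\int e^{\beta L}\dd\mu\le(1-\eta)^{-2\beta}+\sum\nolimits_{j\ge0}\kappa_j[(1-\eta)c_{j+1}]^{-\beta}\le3 .
\end{align*}

\item \emph{Conclusion.} By (ii), $\overline{S}_\alpha\le C_\alpha$ for every order. By (iii) and
Lemma \ref{lem:holder}-(b),
\begin{align}\label{eq:return}
S_\alpha\le\big(1+\tfrac1\beta\big)\overline{S}_{\alpha_\beta}+\tfrac{\ln3}{\beta}
\qquad\forall\,0<\alpha<\beta<\infty .
\end{align}
If $\alpha\le1$, then $\overline{S}_{\alpha_\beta}\le\overline{S}_\alpha$, and letting
$\beta\to\infty$ gives $S_\alpha\le\overline{S}_\alpha$. On $(1,\chi)$ the function
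$(\alpha-1)\overline{S}_\alpha$ is finite, and it is convex by Lemma \ref{lem:holder}-(a).
Hence it is continuous there. Since $\alpha_\beta\to\alpha$, \eqref{eq:return} gives
$S_\alpha\le\overline{S}_\alpha$ for $\alpha\in(1,\chi)$ too. In both cases
$\overline{S}_\alpha=C_\alpha=S_\alpha$, and the measure in (ii) attains $\overline{S}_\alpha$
when it is finite. If $\alpha>\chi$, then $C_\alpha=S_\alpha=\infty$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]~
\begin{enumerate}[(i)]
\item \emph{The conditions are necessary.} They are preserved by suprema, so it suffices
to consider $f(\alpha)=I_\alpha(p;W)$. Monotonicity and (b) follow from Lemma
\ref{lem:known}-(b). Condition (c) follows from Lemma \ref{lem:holder}-(a), because a
$0$-mixture of probability measures has mass at most one. If $f(\alpha)=0$, then for each
countably generated $\Z$ the measures $W(x)$ and $q_{\alpha,p}$ agree on $\Z$ for $p$-almost
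every $x$. Then $f$ vanishes everywhere, which proves (d).

For left continuity, let $\alpha_n\uparrow\alpha$, assume that $M=\lim_nf(\alpha_n)$ is finite,
and put $q_n=q_{\alpha_n,p}$. By \eqref{eq:meanbound},
$\D{1\wedge\alpha_1}{q_n}{q_m}\le f(\alpha_m)-f(\alpha_n)$ for $m>n$. So $q_n$ converges to some
$q$. Lower semicontinuity gives $\CD{\alpha_n}{q}\le M$ for all $n$. Hence
$f(\alpha)\le\CD{\alpha}{q}\le M$.

\item \emph{The channel and the cost function.} Let $\nu$ be the Lebesgue measure on the
circle $[0,1)$. The inputs are the triples $x=(K,j,\epsilon)$ with integers $K\ge2$ and
$0\le j<K$ and with $\epsilon\in[0,1)$. The density $h$ of $W(x)$ equals
$1-\epsilon+\epsilon K$ on the arc $[\frac jK,\frac{j+1}{K})$ and $1-\epsilon$ elsewhere.
The divergence $\Delta_\alpha=\D{\alpha}{W(x)}{\nu}$ does not depend on $j$.

The zero function is realized by $\A=\{\delta_x\}$. So let $f$ be positive and satisfy
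(a)--(c). Put $\tau(\alpha)=\frac{\alpha}{1-\alpha}$ for $\alpha<1$ and $\tau(\alpha)=\infty$ for
$\alpha\ge1$. By $1-\epsilon\le h\le K$, Lemma \ref{lem:known}-(b), and conditions (a) and (b),
\begin{align}\label{eq:envelope}
\Delta_\alpha\le\ln K\wedge\tau(\alpha)\ln\tfrac{1}{1-\epsilon},\qquad
f(\alpha)\ge f(\phi)\Big(1\wedge\tfrac{\tau(\alpha)}{\tau(\phi)}\Big)\quad\forall\phi\in(0,1).
\end{align}
Hence the cost $\rho(x)\triangleq\sup_\alpha\Delta_\alpha/f(\alpha)$ is finite. If $f(\alpha)<\infty$
and $\E_p[\rho]\le\varrho$, then $\CD{\alpha}{\nu}\le\varrho f(\alpha)$. Thus
$C_{\alpha,W,\varrho}\le\varrho f(\alpha)$, and $\nu$ is the center once equality is established.

Fix $K$ and $\epsilon$, and let $p$ be uniform over $j$. For any $q$, restrict all measures to
the $K$ arcs and rotate the $j$th term of $\CD{\phi}{q}$ by $-j/K$. The average of the rotations
of $q$ agrees with $\nu$ on the arcs. So Lemma \ref{lem:known}-(a,d) gives
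$\CD{\phi}{q}\ge\Delta_\phi$. Mix $p$, with weight $\varrho/R$, and an input with $\epsilon=0$,
which costs nothing. This gives
\begin{align}\label{eq:lower}
C_{\phi,W,\varrho}\ge\varrho\,\Delta_\phi/R\qquad\forall R\ge\rho(x)\vee\varrho .
\end{align}
It remains to prove that $C_{\phi,W,\varrho}\ge\varrho c$ for every $c\in(0,f(\phi))$. By left
continuity we may exclude $\phi=1$ and $\phi=\infty$.

\item \emph{The case $\phi<1$.} Take $1-\epsilon=K^{-1/\tau(\phi)}$. Then $\rho(x)\le\frac1c\ln K$
by \eqref{eq:envelope}. Moreover, $\int h^\phi\dd\nu\le2K^{\phi-1}$, so
$\Delta_\phi\ge\ln K-\frac{\ln2}{1-\phi}$. Let $K\to\infty$ in \eqref{eq:lower} with
$R=\frac1c\ln K$.

\item \emph{The case $1<\phi<\infty$.} There are $a,b>0$ such that
\begin{align}\label{eq:line}
a-\tfrac{b}{\theta}\le f(1+\theta)\quad\forall\theta>0,\qquad a-\tfrac{b}{\phi-1}\ge c .
\end{align}
This is clear if $f$ is infinite on $(1,\infty)$. Otherwise $\theta f(1+\theta)$, given the value
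zero at $\theta=0$, is a proper lower semicontinuous convex function on $[0,\infty)$. It therefore
has an affine minorant $a\theta-b$ that exceeds $c\theta$ at $\theta=\phi-1$. Necessarily $b\ge0$,
and we may increase $b$ slightly.

Put $n=\frac{\ln K}{a+b}$ and $\epsilon=e^{-nb}$, so that $\epsilon K=e^{na}$. The arc has
probability between $\epsilon$ and $2\epsilon$ under $W(x)$. We have $e^{na}\le h\le2e^{na}$ on the
arc and $h\le1$ elsewhere. Hence
\begin{align*}
e^{n(a\theta-b)}\le\E_{W(x)}[h^\theta]\le1+2^{1+\theta}e^{n(a\theta-b)}\qquad\forall\theta>0 .
\end{align*}
The lower bound and \eqref{eq:line} give $\Delta_\phi\ge nc$. With $B=(1+\frac{2a}{b})\ln2$, the
upper bound gives $\Delta_{1+\theta}\le n(a-\frac b\theta)+B$ for $\theta\ge\frac ba$. In particular,
$\Delta_\alpha\le B$ for $\alpha\le1+\frac ba$. Thus $\Delta_\alpha\le nf(\alpha)+B$ for all $\alpha$, and
$\Delta_\alpha/f(\alpha)\le n+B/f(\frac12)$ for $\alpha\ge\frac12$. For $\alpha<\frac12$, \eqref{eq:envelope}
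gives $\Delta_\alpha/f(\alpha)\le\ln\frac{1}{1-\epsilon}\big/f(\frac12)$, which tends to zero as
$K\to\infty$. So $\rho(x)\le R\triangleq n+B/f(\frac12)$ for large $K$. Let $K\to\infty$ in
\eqref{eq:lower}.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs on the Cost Constrained Problem}\label{app:cost}
\begin{proof}[Proof of Lemma \ref{lem:discrete}]
Fix $q\in\PY$, $p\in\mathcal{A}(\varrho)$, a countably generated $\Z$, and $M<\infty$. The mean of
an integrable random vector in a Euclidean space lies in the convex hull of its range
\cite{richter}. So the vector $(\rho(x),M\wedge D^{\Z}_\alpha(W(x)\,\|\,q))$ has the same mean under $p$
as under some member of $\A(\varrho)$. Taking suprema over $M$ and $\Z$ shows that
$\sup_p\CD{\alpha}{q}$ is the same over $\mathcal{A}(\varrho)$ and $\A(\varrho)$. Now apply Theorem
\ref{thm:center} to both sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
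For $\alpha\in(1,\infty)$, only multipliers in $\Lambda$ contribute to the infimum in
\eqref{eq:duality}, and $C^\lambda_{\alpha,W}\ge C^\lambda_{1,W}$. Hence the limit is at least the
claimed value.

For the converse, fix $\lambda\in\Lambda$, a $\phi>1$ with $C^\lambda_{\phi,W}<\infty$, and
$\eta\in(0,1)$. Let $q_1$ and $q_\phi$ be the minimizers in \eqref{eq:duality} for the orders $1$ and
$\phi$. Then $q=(1-\eta)q_1+\eta q_\phi$ satisfies, for all $x$,
\begin{align*}
\D{1}{W(x)}{q}\le C^\lambda_{1,W}+\lambda\cdot\rho(x)-\ln(1-\eta),\qquad
\D{\phi}{W(x)}{q}\le C^\lambda_{\phi,W}+\lambda\cdot\rho(x)-\ln\eta .
\end{align*}
If $\eta\one\cdot\rho(x)\ge C^\lambda_{\phi,W}-C^\lambda_{1,W}-\ln\eta$, then the second bound gives
$\D{\alpha}{W(x)}{q}\le C^\lambda_{1,W}+(\lambda+\eta\one)\cdot\rho(x)$ for all $\alpha\le\phi$. On the
remaining inputs $\rho$ is bounded, and hence so is $\D{\phi}{W(x)}{q}$. By \cite[Lemma 12]{N},
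$\D{\alpha}{w}{q}\to\D{1}{w}{q}$ as $\alpha\to1$, uniformly over any family of pairs with bounded
order $\phi$ divergence. Therefore, for all $\alpha$ close enough to one,
\begin{align*}
\D{\alpha}{W(x)}{q}\le C^\lambda_{1,W}+(\lambda+\eta\one)\cdot\rho(x)+\eta-\ln(1-\eta)\qquad\forall x .
\end{align*}
Averaging over $p\in\A(\varrho)$, and then letting $\alpha\downarrow1$ and $\eta\downarrow0$, gives
$\lim_{\alpha\downarrow1}C_{\alpha,W,\varrho}\le C^\lambda_{1,W}+\lambda\cdot\varrho$.
\end{proof}

\end{document}
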